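\documentclass{appolb}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\zb}{\bar\zeta}
\newcommand{\mgg}{m_{\gamma\gamma}}

\begin{document}

\title{Quartic photon couplings at the LHC: from the empty tail of the
di-photon spectrum to limits without form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive new limits on the $\gamma\gamma\gamma\gamma$ anomalous couplings from
the absence of di-photon events above 2.36 TeV in the inclusive ATLAS data. At
leading order we obtain $|\zeta_1|<2.7\cdot10^{-15}$ GeV$^{-4}$ and
$|\zeta_2|<5.6\cdot10^{-15}$ GeV$^{-4}$ at 95\% CL, a factor 27 below the
CMS-TOTEM limits. We also prove from dispersion relations that, for weakly
coupled new physics with threshold $M$, the fiducial cross section at
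$\mgg^2\le0.7M^2$ is at least one half of that given by the effective
Lagrangian. This leads to limits that need no form factor.
\end{abstract}

In this report, we study the two dimension-eight interactions between four
photons,
\be
{\cal L}_{4\gamma}=\zeta_1F_{\mu\nu}F^{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}
+\zeta_2F_{\mu\nu}F^{\nu\rho}F_{\rho\lambda}F^{\lambda\mu}.
\label{lag}
\ee
The review by Royon~\cite{royon}, based on Ref.~\cite{fichet}, predicts that
3000 fb$^{-1}$ with tagged protons will probe $\zeta_1$ down to
$7\cdot10^{-15}$ GeV$^{-4}$, or $2.5\cdot10^{-14}$ GeV$^{-4}$ once a form factor
is applied. We show that, if the new states are heavier than about 3 TeV,
published data already exclude smaller couplings. We then replace the form
factor by an inequality that follows from analyticity and unitarity. Our limits
are a reinterpretation of an ATLAS measurement. They involve no event simulation
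and can be reproduced with a calculator from the formulae and tables below.

\section{Experimental selection of photon-induced events and photon density in
the proton}

In this section, we compare the two ways of selecting the signal and compute the
photon flux that is needed later.

\subsection{The proton tagging method}

Detecting both protons removes almost all the background. With this method, CMS
and TOTEM obtained from 103 fb$^{-1}$ the 95\% CL limits~\cite{cmstotem}
\be
|\zeta_1|<7.3\cdot10^{-14}~{\rm GeV}^{-4},\qquad
|\zeta_2|<1.5\cdot10^{-13}~{\rm GeV}^{-4},
\label{old}
\ee
which are quoted as the strongest available in December 2026~\cite{tekin}. The
drawback is the acceptance, which stops at a proton momentum loss $\xi$ of about
0.15. The anomalous cross section grows as $\mgg^6$, so the photon flux is
weighted by $\xi^3$. We will see that the weighted flux peaks near $\xi=0.4$.
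Nearly all the signal is therefore out of reach of the forward detectors.

\subsection{The inclusive method}

At such large $\xi$, the di-photon mass is several TeV and the background is
small even without tagging. Giving up the protons also adds the events where they
dissociate. No survival probability is needed, since soft rescattering does not
remove an event from an inclusive sample. Inclusive di-photon data were used
before for resonances produced in photon fusion~\cite{resonance}, and by Ellis,
Ge and Ma for $gg\gamma\gamma$ contact interactions~\cite{ellis}. We apply the
same idea to Eq.~(\ref{lag}).

We use the ATLAS search~\cite{atlas} with 139 fb$^{-1}$ at $\sqrt S=13$ TeV. Its
fiducial region requires two isolated photons with $|\eta|<2.37$ and
$E_T/\mgg>0.3$ (0.25) for the leading (subleading) photon. ATLAS reports
{\it no event with $\mgg>2.36$ TeV}. We count the signal only above 2.5 TeV, to
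leave a margin for the mass resolution.

With no observed event, a signal of more than 3.0 events is excluded at 95\% CL
whatever the background. This also tells us the efficiency $\epsilon$ in the
fiducial region. ATLAS quotes a fiducial limit of 0.03 fb for a narrow scalar at
2.8 TeV, so that, allowing for rounding,
$\epsilon\ge3.0/(139\times0.035)=0.62$. The quoted dependence on the production
mode is 3\% at this mass. We take $\epsilon=0.6$ at all masses. With the angular
acceptance of 74\% found below, this is an overall selection probability of 0.44.
The ATLAS limit of 0.04 fb on the total cross section of a 5 TeV graviton
corresponds to at least 0.48.

We assign a Gaussian uncertainty of 25\% to the signal rate, which allows for
10\% on the flux of each proton and for the efficiency. Averaging the Poisson
probability over it~\cite{cousins} gives $\exp(-N+N^2/32)=0.05$, or $N=3.35$
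events. Our experimental input is thus
\be
\sigma_{\rm fid}(\mgg>2.5~{\rm TeV})<0.040~{\rm fb}\qquad(95\%~{\rm CL}).
\label{input}
\ee

\subsection{Kinematical variables}

The incoming photons carry momentum fractions $\xi_{1,2}$. The Mandelstam
variables of $\gamma\gamma\to\gamma\gamma$ are
\be
s=\mgg^2=\xi_1\xi_2S,\qquad t=-rs,\qquad u=-bs,\qquad b=1-r .
\ee
Since the final photons are identical, we take $r\le1/2$. We will keep only
photon virtualities up to about 200 GeV$^2$, so the transverse momentum of the
pair is negligible and $E_T^2=rbs$. The $E_T$ cut is then $r>0.1$, which
restricts the pseudorapidities in the di-photon frame to $|\eta^*|<\ln3$.

We also keep only $e^{-2.5}<\xi_{1,2}<e^{-0.1}$. The rapidity of the pair is then
below 1.2, so $|\eta|<2.30$ automatically. The fiducial region reduces to
$0.1<r<0.5$.

\subsection{Extraction of the photon density in the proton}

The photon density is fixed by the form factors and structure functions of the
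proton~\cite{budnev,lux}. It is a sum of positive terms, one for each hadronic
final state and virtuality $Q^2$. Leaving some of them out can only weaken our
limits. We keep the elastic term and a well measured part of the inelastic one,
\be
\xi\,\gamma(\xi)=\frac{\alpha}{2\pi}\,[E(\xi)+I(\xi)],\qquad \alpha=1/137.036 .
\ee

\subsubsection{Elastic contribution}

With $\chi=\xi^2/(1-\xi)$, the elastic term is~\cite{budnev}
\be
E=2(1-\xi)\int_{\chi m_p^2}^\infty\frac{dQ^2}{Q^2}
\left[\Big(1-\frac{\chi m_p^2}{Q^2}\Big)
\frac{4m_p^2G_E^2+Q^2G_M^2}{4m_p^2+Q^2}+\frac{\chi}{2}G_M^2\right].
\ee
For the dipole form factors $G_E^2=G_M^2/7.80=(1+Q^2/0.71\,{\rm GeV}^2)^{-4}$,
partial fractions give
\be
E=2(1-\xi)\Big[(1+7.16\chi)\,\ell(v)-v^3
+0.02765\Big(1+\frac\chi4\Big)\ell(-3.96v)\Big],
\ee
where $v=1/(1+1.24\chi)$ and $\ell(v)=-\ln(1-v)-v-v^2/2-v^3/3$.

\subsubsection{Inelastic contribution}

In terms of the Bjorken variable $x_B$ and of $z=\xi/x_B$, the inelastic term
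is~\cite{lux}
\be
\int\frac{dx_B}{x_B}\int\frac{dQ^2}{Q^2}
\left[\Big(2-2z+z^2+\frac{2\xi^2m_p^2}{Q^2}\Big)F_2-z^2F_L\right],
\label{luxf}
\ee
integrated over $z<1-\xi^2m_p^2/Q^2$. We retain $x_B<0.9$ and
$Q_1^2<Q^2<Q_2^2$, with $Q_1^2=\max[2,3x_B/(1-x_B)]$ GeV$^2$ and $Q_2^2=200$
GeV$^2$. This avoids both the nucleon resonances and $Z$ exchange.

We write $F_L=(1+4x_B^2m_p^2/Q^2)F_2R/(1+R)$ and take $R\le1/3$, in line with the
measurements in this domain~\cite{whitlow}. The bracket in Eq.~(\ref{luxf}) is
then at least $(2-2z+\frac34z^2)F_2$.

For $F_2$ we use the NMC fit to the SLAC, BCDMS and NMC data~\cite{nmc}. With
$Q^2$ in GeV$^2$, $l=\ln(16Q^2)/\ln320$ and $\bar x=1-x_B$, it reads
$F_2=A\,l^B(1+C/Q^2)$, where
\bea
A&=&x_B^{-0.02778}\,\bar x^{2.926}\,(1.0362-1.840\bar x+8.123\bar x^2
\nonumber\\
&&\hspace{3.2cm}-13.074\bar x^3+6.215\bar x^4),\nonumber\\
B&=&0.285-2.694x_B+0.0188/(x_B+0.0274),\nonumber\\
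C&=&-1.413x_B+9.366x_B^2-37.79x_B^3+47.10x_B^4 .
\eea
One has $C>-0.3$, and the average of $1/Q^2$ with weight $l^Bd\ln Q^2$ is below
0.16. We can therefore replace $1+C/Q^2$ by 0.95, and $\int F_2\,d\ln Q^2$ is at
least
\be
G(x_B)=0.95\,A\,\ln320\;\frac{l(Q_2^2)^{B+1}-l(Q_1^2)^{B+1}}{B+1}.
\ee
The upper limit on $z$ removes a strip next to $x_B=\xi$. Its width in $\ln x_B$,
averaged over $Q^2$ in the same way, is below 0.03. Subtracting it, we take
\be
I(\xi)=\int_\xi^{0.9}\frac{dx_B}{x_B}\Big(2-2z+\frac34z^2\Big)G(x_B)
-0.03\cdot\frac34\,G(\xi).
\label{inel}
\ee
Table~\ref{flux} gives these functions and the weighted flux $W=\xi^3(E+I)$.

\begin{table}
\begin{center}
\begin{tabular}{|c|c||c|c|c||c|}
\hline
$k$ & $\xi_k$ & $E$ & $G$ & $I$ & $10^3\,W_k$\\
\hline\hline
1 & 0.819 & 0.0017 & 0.012 & 0 & 0.9\\
2 & 0.670 & 0.028 & 0.109 & 0.006 & 10.2\\
3 & 0.549 & 0.125 & 0.341 & 0.036 & 26.6\\
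4 & 0.449 & 0.312 & 0.670 & 0.115 & 38.8\\
5 & 0.368 & 0.579 & 0.981 & 0.262 & 41.9\\
6 & 0.301 & 0.910 & 1.192 & 0.474 & 37.8\\
7 & 0.247 & 1.302 & 1.350 & 0.743 & 30.7\\
8 & 0.202 & 1.760 & 1.467 & 1.068 & 23.3\\
9 & 0.165 & 2.284 & 1.558 & 1.442 & 16.8\\
10 & 0.135 & 2.872 & 1.632 & 1.863 & 11.7\\
11 & 0.111 & 3.517 & 1.698 & 2.327 & 8.0\\
12 & 0.091 & 4.211 & 1.758 & 2.832 & 5.3\\
\hline
\end{tabular}
\end{center}
\caption{Elastic and inelastic photon fluxes at $\xi_k=e^{-0.2k}$. The integral
in Eq.~(\ref{inel}) is evaluated by Simpson's rule on the same grid, starting
from $x_B=\xi_k$, and is neglected for $k=1$.}
\label{flux}
\end{table}

\section{Limits on quartic photon anomalous couplings}

\subsection{Anomalous and Standard Model amplitudes}

Parity and crossing allow the helicity amplitudes to be written
as~\cite{henriksson}
\bea
A_1=A_{++\to++}=s^2\phi(s|t,u),&\quad&A_2=A_{+-\to+-}=u^2\phi(u|t,s),\nonumber\\
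A_3=A_{+-\to-+}=t^2\phi(t|s,u),&\quad&A_4=A_{++\to--},
\eea
together with $A_5=A_{++\to+-}$. The function $\phi$ is symmetric in its last two
arguments, and $A_4$ is symmetric in $s,t,u$. The unpolarised fiducial cross
section is
\be
\hat\sigma=\frac1{32\pi s}\int_{0.1}^{0.5}dr\,\Sigma,\qquad
\Sigma=\sum_{i=1}^4|A_i|^2+4|A_5|^2 .
\label{sighat}
\ee
The Lagrangian (\ref{lag}) gives $\phi=g$, $A_4=f(s^2+t^2+u^2)$ and $A_5=0$, with
\be
g=2(4\zeta_1+3\zeta_2),\qquad f=2(4\zeta_1+\zeta_2).
\ee
Let $q=1-r+r^2$, so that $1+b^2+r^2=2q$ and $1+b^4+r^4=2q^2$. Then
\be
\Sigma_{\rm EFT}=2q^2s^4(g^2+2f^2)=8q^2s^4\zb^2,\quad
\zb^2=48\zeta_1^2+40\zeta_1\zeta_2+11\zeta_2^2,
\label{sigeft}
\ee
in agreement with Ref.~\cite{fichet}. The integral of $q^2$ over the fiducial
range is 0.25905, against 0.35 over the full range. Hence
\be
\hat\sigma_{\rm EFT}=\frac{0.25905}{4\pi}\,s^3\,\zb^2 .
\ee

The Standard Model amplitude at these masses comes mainly from the $W$ loop. Its
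leading term has modulus
$16\pi\alpha^2[r^{-1}\ln(rs/m_W^2)+b^{-1}\ln(bs/m_W^2)]$ and is
imaginary~\cite{gounaris}, so it does not interfere with the real anomalous
amplitude. For the couplings excluded below, it is also less than 10\% of
$\Sigma_{\rm EFT}^{1/2}$ at 2.5 TeV, and this ratio falls nearly as $1/s^2$. We
neglect it. As in Refs.~\cite{royon,cmstotem,tekin}, we work at leading order and
do not include electroweak corrections to the anomalous vertex.

\subsection{Cross section in $pp$ collisions}

Folding $\hat\sigma_{\rm EFT}$ with the two fluxes gives
\bea
\sigma_{\rm fid}&=&\frac{0.25905}{4\pi}\,S^3\zb^2\Big(\frac\alpha{2\pi}\Big)^2
\int\frac{d\xi_1}{\xi_1}\frac{d\xi_2}{\xi_2}\,W(\xi_1)W(\xi_2)\nonumber\\
&\simeq&2090~{\rm fb}\,\Big(\frac{\zb}{{\rm TeV}^{-4}}\Big)^2\sum_{j,k}W_jW_k .
\label{sigpp}
\eea
The grid point $(j,k)$ has $\mgg=e^{-0.1(j+k)}\sqrt S$. By the midpoint rule, the
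sum over $k_0\le j+k\le16$ covers the window from 2.50 TeV to
$m_{\max}=e^{-0.1(k_0-1/2)}\sqrt S$. The first Euler--Maclaurin correction to the
sums that we use is below 1\%.

We can check the normalisation against a published simulation. In the CMS-TOTEM
window, $0.035<\xi_{1(2)}<0.15\,(0.18)$, our elastic flux gives
$78\,(\zeta_1/{\rm TeV}^{-4})^2$ fb before any photon selection. For fully
efficient proton detectors and 103 fb$^{-1}$, Table II of Ref.~\cite{tekin}
quotes a CL$_s$ limit of 0.021 TeV$^{-4}$. For three events, this means
$66\,(\zeta_1/{\rm TeV}^{-4})^2$ fb after photon selection. The ratio, 0.85, is
of the size expected from that selection.

\subsection{Limits from the 13 TeV data}

\begin{table}
\begin{center}
\begin{tabular}{|c|c||c|c||c|c|c||c|}
\hline
$m_{\max}$ & $k_0$ & $\sum W_jW_k$ & $\sigma_{\rm fid}/\zb^2$ &
$\zb$ & $|\zeta_1|$ & $|\zeta_2|$ & $a_0$\\
(TeV) & & & (fb TeV$^8$) & \multicolumn{3}{c||}{($10^{-15}$ GeV$^{-4}$)} & \\
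\hline\hline
3.05 & 15 & 0.0081 & 17.0 & 48.6 & 7.1 & 14.7 & 0.13\\
3.37 & 14 & 0.0137 & 28.6 & 37.5 & 5.5 & 11.3 & 0.15\\
4.12 & 12 & 0.0270 & 56.4 & 26.7 & 3.9 & 8.1 & 0.24\\
5.03 & 10 & 0.0410 & 85.6 & 21.7 & 3.2 & 6.6 & 0.43\\
none & 2 & 0.0568 & 118.7 & 18.4 & 2.7 & 5.6 & --\\
\hline
\end{tabular}
\end{center}
\caption{95\% CL upper limits, rounded upwards, from the signal between 2.5 TeV
and $m_{\max}$. The limit on $\zb$ defines the allowed ellipse, and those on
$\zeta_{1,2}$ are for one coupling at a time. The last column is the largest
$s$-wave amplitude on the ellipse at $\mgg=m_{\max}$.}
\label{limits}
\end{table}

Eqs.~(\ref{input}) and (\ref{sigpp}) give the limits of Table~\ref{limits}.
Without an upper cut on the mass, we find
\be
|\zeta_1|<2.7\cdot10^{-15}~{\rm GeV}^{-4},\qquad
|\zeta_2|<5.6\cdot10^{-15}~{\rm GeV}^{-4}.
\label{main}
\ee
These limits are 27 times stronger than Eq.~(\ref{old}). They are also 2.6 times
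stronger than the best sensitivities given in Ref.~\cite{royon} for 3000
fb$^{-1}$.

The gain does not come from a region where unitarity is violated. The largest
$s$-wave eigenvalue is $a_0=s^2(|g|+\frac53|f|)/(32\pi)$. For $m_{\max}=5.03$ TeV
it stays below 1/2 on the whole ellipse, and the limits weaken by only 18\%. This
window is also essentially the range where the ATLAS efficiency is documented.

The result depends little on our inputs. The limits scale as $\epsilon^{-1/2}$
and as the inverse of the flux. Even if the whole inelastic term is dropped, the
sum in Eq.~(\ref{sigpp}) is 0.0268 and we get
$|\zeta_1|<3.9\cdot10^{-15}$ GeV$^{-4}$.

Vector boson scattering constrains $\zeta_{1,2}$ once a single electroweak
operator is assumed, for instance through
$\zeta_{1,2}=\cos^4\theta_W\,f_{T8,T9}/\Lambda^4$. The $Z\gamma jj$ limits of
about 0.06 and 0.13 TeV$^{-4}$ on these two operators~\cite{zgjj} are more than
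ten times weaker than Eq.~(\ref{main}). We have not made this comparison for the
more recent analyses of Ref.~\cite{vbs}. Our limits need no assumption on the
couplings to $W$ and $Z$ bosons.

\subsection{High luminosity measurements}

The latest projection for proton tagging is $1.4\cdot10^{-15}$ GeV$^{-4}$ for
$\zeta_1$ and $3.0\cdot10^{-15}$ GeV$^{-4}$ for $\zeta_2$, with 6 ab$^{-1}$ at 14
TeV~\cite{tekin}. Eq.~(\ref{main}) is within a factor 2 of it with 43 times less
data.

To compare at equal luminosity, we stay at 13 TeV with the same cuts. We set the
background at its 95\% CL upper limit of 3 events per 139 fb$^{-1}$, which makes
$N_B=130$ for 6 ab$^{-1}$. The criterion of Ref.~\cite{tekin},
$2[N_S-N_B\ln(1+N_S/N_B)]=1.645^2$ with no systematic uncertainty, gives
$N_S\simeq20$. The expected limits are then $1.0\cdot10^{-15}$ and
$2.1\cdot10^{-15}$ GeV$^{-4}$.

\section{Quartic photon couplings without form factors}

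\subsection{Theoretical motivations}

Cutting the signal at $m_{\max}$ does not by itself make a limit safe. Operators
of higher dimension could cancel the dimension-eight amplitude inside the window,
and a form factor is only a guess at this effect. We now bound the cancellation.

We make the usual assumptions of positivity bounds~\cite{adams}, as formulated
for photons by Henriksson, McPeak, Russo and Vichi~\cite{henriksson}:
\begin{itemize}
\item The new physics conserves parity and is weakly coupled below its threshold
$M$, so that loops of light particles are neglected.
\item At fixed $-M^2<t\le0$, $\phi$ and $A_4$ are real analytic in $s$ except at
real $s\ge M^2$ or $u\ge M^2$, where the partial waves obey unitarity.
\item At the same values of $t$, $A_i/s^2\to0$ when $|s|\to\infty$.
\end{itemize}
The number, spins and masses of the states above $M$ are arbitrary. The couplings
$g$ and $f$ are defined by the low energy limit.

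These assumptions are known to imply $|f|\le g$ and to bound individual
coefficients of higher dimension~\cite{henriksson,haring}. We need a bound on the
sum of all orders at finite energy and angle. We will prove that
\be
\hat\sigma(s)\ge\kappa\,\hat\sigma_{\rm EFT}(s)\qquad{\rm for}\quad s\le0.7M^2,
\label{theorem}
\ee
{\it with $\kappa=1/2$ for all couplings and $\kappa=0.69$ for $\zeta_1=0$. If
$|f|=g$, which includes the case $\zeta_2=0$, the inequality holds with
$\kappa=1$ for all $s<M^2$.}

\subsection{Dispersion relations}

Consider an intermediate state of mass $m\ge M$ and spin $J$, produced by two
photons with helicity difference $h=0$ ($J$ even) or $h=2$ ($J\ge2$). We define
\be
x=\frac s{m^2},\quad y=-\frac t{m^2},\quad
\lambda=J(J+1)-h(h+1),\quad\omega=\lambda y .
\ee
Its Wigner function is $d^J_{hh}=(1-y)^hp$, where $p=P^{(0,2h)}_{J-h}(1-2y)$ is a
Jacobi polynomial. It has the terminating expansion
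\be
p=\sum_k(-1)^kc_k,\qquad c_0=1,\qquad
c_{k+1}=\frac{[\lambda-k(k+1+2h)]\,y}{(k+1)^2}\,c_k ,
\label{series}
\ee
with $c_k\ge0$ and $c_1=\omega$. Since $|d^J_{hh}|\le1$, we also have
$|p|\le(1-y)^{-h}$.

The function $\phi=A_1/s^2$ vanishes at infinity and needs no subtraction. Its
right-hand cut contains the states with $h=0$. Its left-hand cut contains those
with $h=2$, and there the factor $(1-y)^2=s^2/m^4$ cancels the $1/s^2$. Thus
\be
\phi(s|t,u)=\int d\mu_0\frac{p}{1-s/m^2}+\int d\mu_2\frac{p}{1-u/m^2},
\label{disp}
\ee
where $d\mu_h$ is the absorptive partial wave times $dm^2/(\pi m^6)$, and the sum
over $J$ is implied. Let $d\nu$ be the analogous measure for $A_4$, which
involves only $h=0$. Unitarity gives $d\mu_0\pm d\nu\ge0$ and
$d\mu_2\ge0$~\cite{henriksson}.

Cauchy's formula applied to $[A_4(s,t,u)-A_4(0,t,-t)]/(su)$ gives
\be
A_4=A_4(0,t,-t)-su\int d\nu\,\frac p{1-y}
\left[\frac1{1-s/m^2}+\frac1{1-u/m^2}\right].
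\label{disp4}
\ee
Setting $t=0$, and using $A_4(0,0,0)=0$ and the symmetry of $A_4$, fixes the
subtraction term to be $A_4(0,t,-t)=2t^2\int d\nu/(1-y^2)$. In the low energy
limit we obtain
\be
g=\int d\mu_0+\int d\mu_2,\qquad f=\int d\nu,\qquad{\rm hence}\quad
\int d\mu_2\le g-|f| .
\label{moments}
\ee

Crossing limits the weight of high spins. The function $\phi(0|t,-t)$ is even in
$t$, so it equals $g+O(t^2)$. By Eq.~(\ref{disp}), this means
\be
\int d\mu_0(1-p)+\int d\mu_2\frac{1-p}{1-y}=\int d\mu_2\frac y{1-y}+O(t^2).
\ee
We divide by $-t$ and let $t\to0^-$. The integrands on the left tend to
$\lambda/m^2$. They are uniformly bounded from below because $p\le(1-y)^{-h}$.
Fatou's lemma then gives $\int(d\mu_0+d\mu_2)\lambda/m^2\le\int d\mu_2/m^2$, or,
for any $t\le0$,
\be
\int d\mu_0\,\omega+\int d\mu_2\,(\omega-y)\le0 .
\label{null}
\ee
This is a null constraint in the sense of Ref.~\cite{null}. Such sum rules are
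known for photons~\cite{henriksson,haring}, and our contribution is their use in
proving Eq.~(\ref{theorem}).

In the physical region $y=rx$ and $u/m^2=-bx$. After partial fractions,
Eqs.~(\ref{disp}) and (\ref{disp4}) become
\be
\frac{A_1+A_2}{s^2}=\int d\mu_0\,pK_0+\int d\mu_2\,pK_2,\qquad
\frac{A_4}{s^2}=\int d\nu\,H,
\label{kernels}
\ee
where
\bea
K_0&=&\frac1{1-x}+\frac{b^2}{1+bx},\qquad K_2=\frac1{1+bx}+\frac{b^2}{1-x},
\nonumber\\
H&=&pK_0+r^2\left[\frac1{1+y}+\frac{1-p}{1-y}\right].
\eea

\subsection{Contribution of a single intermediate state}

We now take $x\le0.7$ and $0.1\le r\le0.5$, so that $y\le0.35$, and we set
$n=1+b^2=2q-r^2$. The aim is to bound each integrand by a linear function of
$\omega$, so that Eq.~(\ref{null}) can be applied.

\subsubsection{Angular functions}

We first show that
\be
p\ge1-\omega\quad(h=0,2),\qquad\quad 3p\ge1-\omega\quad(h=0,\ \omega\ge1).
\label{pbound}
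\ee
For $\omega\ge4$, both follow from $|p|\le1$ for $h=0$ and
$|p|\le0.65^{-2}<3$ for $h=2$. For $\omega\le4$, Eq.~(\ref{series}) gives
$c_1\ge c_2\ge\dots$, so $p\ge1-\omega+c_2-c_3\ge1-\omega$.

It remains to show that $c_2-c_3\ge\frac23(\omega-1)$ when $h=0$ and
$1\le\omega\le4$. In that case $\lambda\ge6$, and
\be
c_2-c_3=\frac{\omega^2}4\Big(1-\frac2\lambda\Big)
\Big[1-\frac\omega9\Big(1-\frac6\lambda\Big)\Big]
\ee
is concave in $1/\lambda\in[0,1/6]$. It is therefore enough to check the end
points. At $1/\lambda=1/6$ it equals $\omega^2/6$, which exceeds
$\frac23(\omega-1)$ by $(\omega-2)^2/6$. At $1/\lambda=0$ it equals
$\omega^2(1-\omega/9)/4$. This is at least $\omega^2/6$ for $\omega\le3$, and at
least $\omega/2\ge\frac23(\omega-1)$ for $3\le\omega\le4$.

\subsubsection{States with $h=0$}

For these states we claim that
\be
pK_0\pm H\ge n\pm2q-2n\omega .
\label{hzero}
\ee
For the lower sign, $1-p\le\omega$ gives
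$pK_0-H\ge-r^2-r^2\omega/(1-y)\ge-r^2-2n\omega$, as required. For the upper sign,
the claim reads
\be
2pK_0+r^2\left[\frac{1-p}{1-y}-\frac y{1+y}\right]\ge2n(1-\omega).
\ee
We note that $K_0-n\ge(1-b^3)x\ge y$ and that $K_0\le\frac{10}3+b^2\le3n$. There
are three cases, each using Eq.~(\ref{pbound}).
\begin{itemize}
\item If $p\ge1/2$, then $2pK_0\ge2n(1-\omega)+y$, while the bracket is at least
$-y$.
\item If $0\le p<1/2$, the bracket is positive and $pK_0\ge np\ge n(1-\omega)$.
\item If $p<0$, the bracket is positive and $\omega>1$, so that
$pK_0\ge3np\ge n(1-\omega)$.
\end{itemize}

\subsubsection{States with $h=2$}

For these states we claim that
\be
pK_2\ge n-\frac{13}4r^2-2n(\omega-y).
\label{htwo}
\ee
The function $K_2$ is convex in $x$. It equals $n$ at $x=0$ and is at most
$\frac34+\frac{10}3b^2\le2n$ at $x=0.7$, since $0.5\le b\le0.9$. Hence
$0<K_2\le2n$, and Eq.~(\ref{pbound}) gives $pK_2\ge K_2-2n\omega$.

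Next we use the inequality $a^2/X\ge2ac-c^2X$, valid for $X>0$. We take $c=b$ in
the first term of $K_2$ and $c=1+r/2$ in the second, and find
\be
K_2\ge n-\frac{13}4r^2+\Big[\Big(1+\frac r2\Big)^2-b^3\Big]x .
\ee
The bracket equals $2nr+r^2(\frac54-r)\ge2nr$. Since $y=rx$, Eq.~(\ref{htwo})
follows.

\subsection{Lower bound on the cross section}

For $|w|\le1$, the measures $(d\mu_0\pm w\,d\nu)/2$ are positive. We integrate
Eq.~(\ref{hzero}) against them and Eq.~(\ref{htwo}) against $d\mu_2$, and add the
results. The terms in $\omega$ and $y$ give a non-negative contribution by
Eq.~(\ref{null}). With Eqs.~(\ref{moments}) and (\ref{kernels}), we get
\be
\frac{A_1+A_2+wA_4}{s^2}\ge ng+2qwf-\frac{13}4r^2\,(g-|f|).
\label{ampl}
\ee
The first two terms on the right are the dimension-eight amplitude. The last one
bounds the negative effect of all higher operators together.

We denote by $\langle\dots\rangle$ the average over $0.1<r<0.5$, for which
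$\langle r\rangle=3/10$, $\langle r^2\rangle=31/300$ and
$\langle2q^2\rangle<1.2953$. The Cauchy--Schwarz inequality gives
$\langle\Sigma\rangle\ge\langle A_1+A_2+wA_4\rangle^2/(2+w^2)$. We choose $w=0$
or $w={\rm sign}\,f$, and set $\rho=|f|/g\in[0,1]$ (the case $g=0$ is trivial).
Dividing by the average of Eq.~(\ref{sigeft}), we obtain
\be
\frac{\hat\sigma}{\hat\sigma_{\rm EFT}}\ge\frac{0.526}{1+2\rho^2}\,
\max\Big\{(1+0.287\rho)^2,\ \frac23(1+1.663\rho)^2\Big\}.
\ee
The first entry is at least $1+2\rho^2$ for $\rho\le1/4$, and so is the second
for $1/4\le\rho\le1$. This proves Eq.~(\ref{theorem}) with $\kappa=1/2$. For
$\zeta_1=0$ we have $\rho=1/3$, and the second entry gives $\kappa=0.69$.

Finally, let $|f|=g$. Eq.~(\ref{moments}) forces $d\mu_2=0$ and
$d\nu=\pm d\mu_0$, and Eq.~(\ref{null}) then leaves only $J=0$. Define
$X=\int x\,d\mu_0\ge0$. For any $s<M^2$, the values of $\phi$ in $A_1$, $A_2$ and
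$A_3$ are at least $g+X$, $g-bX$ and $g-rX$, and $|A_4|=A_1+A_2+A_3$. Using
$\phi^2\ge g^2+2g(\phi-g)$, we find
\bea
(A_1^2+A_2^2+A_3^2)/s^4&\ge&2q^2g^2+2gX(1-b^5-r^5)\ \ge\ 2q^2g^2,\nonumber\\
|A_4|/s^2&\ge&2qg+X(1-b^3-r^3)\ \ge\ 2qg .
\eea
Hence $\kappa=1$, which completes the proof.

The exchange of a Kaluza--Klein graviton, one of the motivations of
Ref.~\cite{royon}, grows exactly as $s^2$ and just fails our third assumption. It
is nevertheless covered. It has $f=0$ and
$\phi=\frac g2[(1-t/m^2)^{-1}+(1-u/m^2)^{-1}]$, so that
$(A_1+A_2)/s^2=\frac g2[K_2+n/(1+y)]$. Eq.~(\ref{htwo}) at $\omega=0$ shows that
this obeys Eq.~(\ref{ampl}) with $w=0$.

\subsection{Limits as a function of the new physics threshold}

Eq.~(\ref{theorem}) holds at each mass and can be folded with the photon fluxes.
Events above the window can only add to the signal. Each line of
Table~\ref{limits}, multiplied by $\kappa^{-1/2}$, therefore applies to every
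theory of the above class with $M\ge m_{\max}/\sqrt{0.7}$.

\begin{table}
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
Threshold & $\zb$ & $\zeta_1$ ($\zeta_2=0$) & $\zeta_2$ ($\zeta_1=0$)\\
\hline\hline
$M\ge3.7$ TeV & 69 & 7.1 & 18\\
$M\ge4.1$ TeV & 53 & 5.5 & 14\\
$M\ge5.0$ TeV & 38 & 3.9 & 9.7\\
\hline
\end{tabular}
\end{center}
\caption{95\% CL upper limits in $10^{-15}$ GeV$^{-4}$, valid for any operators of
higher dimension compatible with the assumptions of Section 3.1. The limits on
$\zeta_1$ already hold for $M\ge3.05$, 3.37 and 4.12 TeV respectively.}
\label{uv}
\end{table}

The results are given in Table~\ref{uv}. For $M\ge4.1$ TeV, they are more than
ten times stronger than Eq.~(\ref{old}). They are also at least three times
stronger than the 3000 fb$^{-1}$ sensitivities with form factor of
Ref.~\cite{royon}, $2.5\cdot10^{-14}$ and $4.5\cdot10^{-14}$ GeV$^{-4}$.

Two restrictions remain. The neglected light loops are of relative order $a_0$,
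which at these limits reaches 0.1 to 0.3 at the top of the window, and strongly
coupled theories are not covered. In addition, our limits say nothing about
states lighter than the window, such as the charged particles of a few hundred
GeV discussed in Ref.~\cite{royon}. Proton tagging keeps its interest there.

\section{Conclusion}

Most of the anomalous $\gamma\gamma\to\gamma\gamma$ signal at the LHC lies at
masses where the protons cannot be tagged and where ATLAS has observed no event.
Using only a measured part of the photon flux, we found
$|\zeta_1|<2.7\cdot10^{-15}$ and $|\zeta_2|<5.6\cdot10^{-15}$ GeV$^{-4}$, or
$3.2\cdot10^{-15}$ and $6.6\cdot10^{-15}$ GeV$^{-4}$ with a cut at 5 TeV that
preserves unitarity. Both sets improve on the CMS-TOTEM limits by more than a
factor 20. We also proved that, under the standard dispersive assumptions, higher
operators can reduce the cross section at $\mgg^2\le0.7M^2$ by at most a factor 2.
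Limits on quartic photon couplings can thus be quoted as a function of the new
physics threshold alone.

\end{document}
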